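# A short elementary proof of Premet's theorem on primitive ideals and finite W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primitive ideal of $U(\mathfrak g)$ whose associated variety is the closure of a nilpotent orbit comes from a finite-dimensional irreducible module over the corresponding finite W-algebra. We give a short proof of this theorem of Premet, Losev and Ginzburg, valid for every infinitesimal character. The proof uses nothing about W-algebras beyond their definition. An Euler derivation gives non-vanishing, and a count of linearly independent elements gives finite-dimensionality.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a complex simple Lie algebra, $(e,h,f)$ an $\mathfrak{sl}_2$-triple in $\mathfrak g$, and $(\cdot,\cdot)$ the invariant form with $(e,f)=1$. Put $\chi=(e,\cdot)\in\mathfrak g^*$, and let $\mathcal O$ be the coadjoint orbit of $\chi$. Let $\mathfrak g(i)$ be the $i$-eigenspace of $\operatorname{ad}h$. Then $\chi$ vanishes on $\mathfrak g(i)$ for $i\ne-2$.

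Choose a subspace $\ell\subset\mathfrak g(-1)$ that is Lagrangian for the form $\chi([\cdot,\cdot])$, and put
$$\mathfrak m=\ell\oplus\bigoplus_{i\le-2}\mathfrak g(i),\qquad d=\dim\mathfrak m=\tfrac12\dim\mathcal O .$$
The restriction of $\chi$ to $\mathfrak m$ is a character. Set
$$U=U(\mathfrak g),\qquad Q=U\otimes_{U(\mathfrak m)}\mathbb C_\chi=U1_\chi,\qquad H=\operatorname{End}_U(Q)^{\rm op}.$$
The algebra $H$ is the finite W-algebra, and $Q$ is a $(U,H)$-bimodule.

Let $U_n$ be the standard filtration of $U$, and let $S=\operatorname{gr}U=\mathbb C[\mathfrak g^*]$. Ideals of $U$ are two-sided. The associated variety $\mathcal{VA}(I)\subset\mathfrak g^*$ of an ideal $I$ is the zero set of $\operatorname{gr}I$.

**Theorem.** *Let $I$ be a primitive ideal of $U$ with $\mathcal{VA}(I)=\overline{\mathcal O}$. Then $I=\operatorname{Ann}_U(Q\otimes_HV)$ for some finite-dimensional irreducible $H$-module $V$.*

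### Previous proofs

Premet conjectured the theorem in [P1]. He proved it for rational infinitesimal characters in [P2, Theorem 1.1], using reduction modulo $p$ and the Kac–Weisfeiler conjecture. Losev proved the general case using Fedosov quantization and a decomposition theorem for a completion of $U$ [L, Theorem 1.2.2(viii)]. Premet extended his own method to the general case in [P3].

The simplest previous proof known to me is Ginzburg's [G, §4]. Its machinery is recast in BRST terms in [A, §§2–3]. It starts from the transversality of coadjoint orbits to $\chi+\mathfrak m^\perp$, which gives flatness and the vanishing of Koszul homology. A spectral sequence transfers this to $U/I$. Its convergence needs a separate argument, because the filtration is unbounded below. The proof also rests on three structure theorems:

- the isomorphism $\exp(\mathfrak m)\times\mathcal S\cong\chi+\mathfrak m^\perp$, where $\mathcal S$ is the Slodowy slice [GG];
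- Premet's theorem $\operatorname{gr}H\cong\mathbb C[\mathcal S]$ (see [GG]);
- Skryabin's equivalence of categories [Sk].

### What is new

The contribution is the proof, which needs none of these theorems, no geometry of slices and no homological algebra. It rests on two direct arguments.

1. **Non-vanishing (§3).** One derivation of $S$ and the Artin–Rees lemma allow us to lower the degree of any $u\in I$ with $u1_\chi=1_\chi$. This gives $IQ\ne Q$ without flatness or spectral sequences.
2. **Counting (§4).** If $Q/IQ$ has $r$ independent Whittaker vectors, we exhibit on the order of $rn^{2d}$ independent elements of degree $O(n)$ in $U/I$. This one inequality gives both the finite-dimensionality of $V$ and the bound needed to identify the annihilator.

Several ideas are borrowed. Studying $Q/IQ$ through the Kazhdan filtration is Ginzburg's approach, and the filtration goes back to [K]. The statement of Lemma 1 also follows from [G, Corollary 1.3.8]. Its proof here adapts the Euler-operator trick familiar from the Poincaré and Kashiwara lemmas. Lemmas 3 and 4 are a short form of the triangularity argument in [Sk]. Proposition 5 is an elementary analogue of the multiplicity bound in [L, Theorem 1.2.2(ix)]. The final appeal to Borho–Kraft is as in [P2].

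### Results used

Besides the PBW theorem and basic $\mathfrak{sl}_2$-theory, we use three textbook facts.

**(AR)** *Artin–Rees* [AM, Corollary 10.10]. If $J$ and $P$ are ideals of a commutative Noetherian ring, then $J\cap P^n\subset JP$ for large $n$.

**(HP)** *Hilbert polynomial* [AM, Chapter 11]. For a proper ideal $I$ of $U$, the function $p_I(n)=\dim U_n/(I\cap U_n)$ agrees for large $n$ with a polynomial of degree $\dim\mathcal{VA}(I)$.

**(BK)** *Borho–Kraft* [BK, Korollar 3.6]. If $I\subsetneq I'$ are proper ideals of $U$ and $I$ is prime, then $\dim\mathcal{VA}(I')<\dim\mathcal{VA}(I)$.

The last fact follows quickly from Goldie's theorem. The ideal $I'/I$ contains a non-zero-divisor of $U/I$, represented in some $U_c$, and so $p_{I'}(n)\le p_I(n)-p_I(n-c)$.

## 2. Notation

Choose a basis $x_1,\dots,x_d$ of $\mathfrak m$ with $x_i\in\mathfrak g(-w_i)$ and $1\le w_1\le\dots\le w_d$. Put
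$$y_i=x_i-\chi(x_i),$$
viewed in $U$ or in $S$ according to context. Let $P$ be the ideal of $S$ generated by the $y_i$.

We have $\chi([x,\xi])=([e,x],\xi)$, and $\operatorname{ad}e$ is injective on $\mathfrak m$. Hence there are elements $\xi_j\in\mathfrak g(w_j-2)$ with
$$\chi([x_i,\xi_j])=\delta_{ij},\qquad \chi(\xi_j)=0. \tag{1}$$
The second equality is automatic, since $w_j-2\ge-1$.

Give the elements of $\mathfrak g(i)$ *degree* $i+2$. This grades $S$. Each $y_i\in S$ is homogeneous of degree $2-w_i$, because $\chi(x_i)=0$ unless $w_i=2$. For $k\in\mathbb Z$, let $F_k\subset U$ be the span of all products of $\operatorname{ad}h$-eigenvectors in $\mathfrak g$ of total degree at most $k$. This is the Kazhdan filtration.

Extend the $x_i$ to a basis of $\mathfrak g$ by $\operatorname{ad}h$-eigenvectors $z_1,z_2,\dots$. These have positive degree and vanish at $\chi$. By PBW, the ordered monomials $z^\gamma y^\alpha$ of degree at most $k$ form a basis of $F_k$. Thus $\bigoplus_kF_k/F_{k-1}=S$. We write $\sigma_k\colon F_k\to S$ for the symbol map.

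The vectors $z^\gamma1_\chi$ form a basis of $Q$, while $z^\gamma y^\alpha1_\chi=0$ for $\alpha\neq0$. Expanding $u$ in the monomials $z^\gamma y^\alpha$ therefore gives
$$u\in F_0\ \Longrightarrow\ u1_\chi=\sigma_0(u)(\chi)\,1_\chi, \tag{2}$$
$$u\in F_k,\quad k>0,\quad u1_\chi=1_\chi\ \Longrightarrow\ \sigma_k(u)\in P. \tag{3}$$
In particular, $F_{-1}1_\chi=0$.

An ideal $I$ of $U$ is the sum of its $\operatorname{ad}h$-eigenspaces. On the $m$-eigenspace of $U$, the Kazhdan filtration is the standard one renumbered by $n\mapsto 2n+m$. So the two filtrations give the same ideal of symbols:
$$\operatorname{gr}I=\bigoplus_k\sigma_k(I\cap F_k). \tag{4}$$

## 3. Non-vanishing

**Lemma 1.** *If $J$ is an $\operatorname{ad}\mathfrak g$-stable ideal of $S$, then $J\cap P=JP$.*

*Proof.* For $j\le i$ we have $[x_i,\xi_j]\in\mathfrak g(w_j-w_i-2)\subset\mathfrak m$, so $[x_i,\xi_j]\equiv\delta_{ij}\pmod P$ by (1). Thus the matrix $([x_i,\xi_j])$ is unitriangular modulo $P$. Choose $s_{jk}\in S$ with $\sum_j[x_i,\xi_j]\,s_{jk}\equiv\delta_{ik}\pmod P$. The derivation
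$$\theta=-\sum_{j,k}y_k\,s_{jk}\operatorname{ad}\xi_j$$
of $S$ satisfies
$$\theta(J)\subset JP,\qquad \theta(S)\subset P,\qquad \theta(y_i)\equiv y_i\pmod{P^2}.$$
By the last two properties and the Leibniz rule, $\theta(g)\equiv ng\pmod{P^{n+1}}$ for all $g\in P^n$. So for $n\ge1$ and $g\in J\cap P^n$,
$$g=\tfrac1n\theta(g)+\bigl(g-\tfrac1n\theta(g)\bigr)\in JP+(J\cap P^{n+1}).$$
By induction, $J\cap P\subset JP+(J\cap P^n)$ for every $n$. Now (AR) gives $J\cap P\subset JP$. The reverse inclusion is clear. ∎

**Proposition 2.** *If $I$ is an ideal of $U$ and $\chi\in\mathcal{VA}(I)$, then $IQ\ne Q$.*

*Proof.* Suppose $IQ=Q$. Since $IQ=I1_\chi$, there is $u\in I$ with $u1_\chi=1_\chi$. Choose such a $u\in I\cap F_k$ with $k\ge0$ as small as possible. By (4), $\sigma_k(u)$ lies in the $\operatorname{ad}\mathfrak g$-stable ideal $J=\operatorname{gr}I$.

If $k=0$, then $\sigma_0(u)(\chi)=1$ by (2). This contradicts $\chi\in\mathcal{VA}(I)$.

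If $k>0$, then $\sigma_k(u)\in J\cap P=JP$ by (3) and Lemma 1. Write $\sigma_k(u)=\sum_i g_iy_i$, with $g_i\in J$ homogeneous of degree $k_i=k-2+w_i$. By (4), $g_i=\sigma_{k_i}(u_i)$ for some $u_i\in I\cap F_{k_i}$. Then $u-\sum_i u_iy_i$ lies in $I\cap F_{k-1}$ and still fixes $1_\chi$. This contradicts the minimality of $k$. ∎

## 4. Counting Whittaker vectors

For a $U$-module $M$, let
$$\operatorname{Wh}(M)=\{v\in M: y_iv=0\text{ for all }i\}$$
be its space of Whittaker vectors. Evaluation at $1_\chi$ identifies $\operatorname{Hom}_U(Q,M)$ with $\operatorname{Wh}(M)$.

For $\alpha\in\mathbb Z_{\ge0}^d$, put $|\alpha|=\sum\alpha_i$, and call $w(\alpha)=\sum\alpha_iw_i$ the *weight* of $\alpha$. There are finitely many $\alpha$ of each weight. The symbols $y^\alpha$, $\xi^\alpha$ and $(\operatorname{ad}x)^\alpha$ denote ordered products.

For $u\in U$ we have $y_iu1_\chi=[x_i,u]1_\chi$. Also $[x_i,F_k]\subset F_{k-w_i}$ and $F_{-1}1_\chi=0$. Therefore
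$$y^\alpha u1_\chi=\bigl((\operatorname{ad}x)^\alpha u\bigr)1_\chi,\qquad\text{and}\qquad y^\alpha F_k1_\chi=0\ \text{ if }w(\alpha)>k. \tag{5}$$

**Lemma 3.** *There are elements $b_\beta\in U_{w(\beta)}$, for $\beta\in\mathbb Z_{\ge0}^d$, such that every Whittaker vector $v$ in every $U$-module satisfies*
$$y^\alpha b_\beta v=\delta_{\alpha\beta}\,v\qquad\text{whenever }w(\alpha)\ge w(\beta).$$

*Proof.* It suffices to treat $v=1_\chi$, since $v$ is the image of $1_\chi$ under a homomorphism. Fix $n$ and let $w(\beta)=n$. Then $\xi^\beta\in F_n\cap U_n$.

If $w(\alpha)>n$, then $y^\alpha\xi^\beta1_\chi=0$ by (5). If $w(\alpha)=n$, then (5) and (2) give
$$y^\alpha\xi^\beta1_\chi=c_{\alpha\beta}1_\chi,\qquad c_{\alpha\beta}=\bigl((\operatorname{ad}x)^\alpha\xi^\beta\bigr)(\chi),$$
where the last expression is computed in the commutative ring $S$.

Expand it by the Leibniz rule and use (1). A term vanishes at $\chi$ unless every factor of $\xi^\beta$ has been differentiated. So $c_{\alpha\beta}=0$ if $|\alpha|<|\beta|$. If $|\alpha|=|\beta|$, each factor must be differentiated exactly once, and so $c_{\alpha\beta}=\alpha!\,\delta_{\alpha\beta}$.

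The square matrix $C=(c_{\alpha\beta})_{w(\alpha)=w(\beta)=n}$ is therefore triangular and invertible. Put $b_\beta=\sum_{w(\gamma)=n}(C^{-1})_{\gamma\beta}\,\xi^\gamma$. ∎

**Lemma 4.** *Every submodule $N$ of $Q$ is generated by $\operatorname{Wh}(N)$.*

*Proof.* Let $Y_n$ be the span of the $y^\alpha$ with $w(\alpha)\ge n$. Since $\chi$ is a character of $\mathfrak m$, the $y_i$ satisfy the same commutation relations as the $x_i$. These relations preserve weight, so $y_iY_n\subset Y_{n+1}$.

By (5), each $v\in N$ is killed by some $Y_n$. We show by induction on $n$ that $v\in U\operatorname{Wh}(N)$. If $Y_0v=0$, then $v=0$. If $Y_{n+1}v=0$, then the vectors $y^\beta v$ with $w(\beta)=n$ lie in $\operatorname{Wh}(N)$. By Lemma 3, the vector
$$v-\sum_{w(\beta)=n}b_\beta\,y^\beta v\in N$$
is killed by $Y_n$, so the induction hypothesis applies to it. ∎

**Proposition 5.** *Put $\omega=w_1+\dots+w_d$. For every proper ideal $I$ of $U$,*
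$$\dim\operatorname{Wh}(Q/IQ)\le(2\omega)^{2d}\lim_{n\to\infty}\frac{p_I(n)}{n^{2d}},$$
*where the limit is taken in $[0,\infty]$. In particular:*

(a) *if $\dim\mathcal{VA}(I)=2d$, then $\operatorname{Wh}(Q/IQ)$ is finite-dimensional;*

(b) *if $IQ\ne Q$, then $\dim\mathcal{VA}(I)\ge2d$.*

*Proof.* Let $q$ be the image of $1_\chi$ in $Q/IQ$. Let $v_1,\dots,v_r\in\operatorname{Wh}(Q/IQ)$ be linearly independent. Write $v_j=u_jq$, and choose $c$ with all $u_j\in U_c$. We claim that the elements
$$b_\beta\,u_j\,y^\alpha\qquad(\alpha,\beta\in\mathbb Z_{\ge0}^d,\ 1\le j\le r)$$
are linearly independent modulo $I$.

Suppose that a nontrivial finite combination $t=\sum\lambda_{\beta j\alpha}\,b_\beta u_jy^\alpha$ lies in $I$. Among the $\alpha$ occurring with a nonzero coefficient, choose $\alpha'$ of least weight. Since $I$ kills $Q/IQ$, Lemma 3 gives
$$0=t\,b_{\alpha'}q=\sum_{\beta,j}\lambda_{\beta j\alpha'}\,b_\beta v_j .$$
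Among the $\beta$ occurring in this sum with a nonzero coefficient, choose $\beta'$ of greatest weight. Applying $y^{\beta'}$ and using Lemma 3 again gives $\sum_j\lambda_{\beta'j\alpha'}v_j=0$. This contradicts the independence of the $v_j$, and proves the claim.

Every $\alpha$ with all $\alpha_i\le n/\omega$ has weight at most $n$, and there are at least $(n/\omega)^d$ such $\alpha$. If $w(\alpha),w(\beta)\le n$, then $b_\beta u_jy^\alpha\in U_{2n+c}$. Hence
$$p_I(2n+c)\ge r\,(n/\omega)^{2d}.$$
Dividing by $(2n+c)^{2d}$ and letting $n\to\infty$ proves the inequality. The limit exists by (HP).

Part (a) now follows from (HP). So does (b), because $q$ is a nonzero Whittaker vector when $IQ\ne Q$. ∎

## 5. Proof of the theorem

Let $I$ be primitive with $\mathcal{VA}(I)=\overline{\mathcal O}$. Then $I$ is prime, $\chi\in\mathcal{VA}(I)$, and $\dim\mathcal{VA}(I)=2d$. Put
$$K=\{a\in H: Qa\subset IQ\}.$$
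This is a two-sided ideal of $H$, because $IQ$ is a sub-bimodule of $Q$.

The bijection $H\to\operatorname{Wh}(Q)$, $a\mapsto1_\chi a$, carries $K$ onto $\operatorname{Wh}(IQ)$. So $H/K$ embeds in $\operatorname{Wh}(Q/IQ)$, and it is finite-dimensional by Proposition 5(a). Moreover $IQ=U1_\chi K=QK$ by Lemma 4. Proposition 2 now gives
$$Q\otimes_H(H/K)=Q/QK=Q/IQ\ne0 .$$

Since $Q\otimes_H-$ is right exact, some composition factor $V$ of the left $H$-module $H/K$ satisfies
$$M:=Q\otimes_HV\ne0 .$$
This $V$ is finite-dimensional and irreducible.

Let $I'=\operatorname{Ann}_UM$. From $IQ=QK$ and $KV=0$ we get $I\subset I'$. Also $I'Q\ne Q$, since otherwise $M=I'M=0$. By Proposition 5(b),
$$\dim\mathcal{VA}(I')\ge2d=\dim\mathcal{VA}(I).$$
Now (BK) forces $I'=I$. That is, $I=\operatorname{Ann}_U(Q\otimes_HV)$. ∎
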